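\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}

\begin{document}

\title[Four-dimensional shrinkers with constant scalar curvature]
{A short proof of the rigidity of four-dimensional gradient shrinking
Ricci solitons with constant scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $(M,g,f)$ be a complete $4$-dimensional gradient shrinking Ricci soliton,
$\Ric+\nabla^2f=\lambda g$. Cheng and Zhou proved that if its scalar curvature
equals $2\lambda$, then $M$ is a finite quotient of
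$\mathbb{S}^2\times\mathbb{R}^2$. We prove this with one ordinary differential
inequality. The third elementary symmetric function of the Ricci eigenvalues is
nonnegative and bounded, and a first order identity shows that it would tend to
infinity along any gradient line of $f$ on which it is positive. It therefore
vanishes, and then the same identity says that the Ricci tensor is parallel.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{gradient shrinking Ricci soliton} $(M,g,f)$ consists of a complete
connected Riemannian manifold $(M,g)$ and a smooth \emph{potential function} $f$
with
\begin{equation}\label{soliton}
\Ric+\nabla^2f=\lambda g
\end{equation}
for a constant $\lambda>0$. Such manifolds generate self-similar Ricci flows and
serve as models for singularities of the flow \cite{Ha}.

The basic examples are the products $N\times\mathbb{R}^k$, where
$\Ric_N=\lambda g_N$ and $f=\frac{\lambda}{2}|y|^2$ for $y\in\mathbb{R}^k$.
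Following Petersen and Wylie \cite{PW1}, these products and their finite
quotients are called \emph{rigid}. Their scalar curvature $S$ is constant, and
H.-D. Cao proposed the converse (see \cite{CZ}).

\medskip
\noindent\textbf{Conjecture.} Every gradient shrinking Ricci soliton with
constant scalar curvature is rigid.
\medskip

In dimension four, the work of Petersen and Wylie \cite{PW1} and of
Fern\'andez-L\'opez and Garc\'\i a-R\'\i o \cite{FR} reduced the conjecture to
the single value $S=2\lambda$. That case was settled by Cheng and Zhou, and the
purpose of this paper is to give a short proof of their theorem.

\begin{theorem}[Cheng--Zhou \cite{CZ}]\label{thm-main}
Let $(M,g,f)$ be a complete noncompact $4$-dimensional gradient shrinking Ricci
soliton satisfying \eqref{soliton}. If $S\equiv2\lambda$, then $M$ is isometric
to a finite quotient of $\mathbb{S}^2\times\mathbb{R}^2$.
\end{theorem}

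The classification in dimension four follows. The other values of $S$ take only
a few lines, so we include them in the Appendix.

\begin{theorem}[\cite{PW1,FR,CZ}]\label{thm-class}
A complete $4$-dimensional gradient shrinking Ricci soliton has constant scalar
curvature if and only if it is Einstein (this includes the Gaussian soliton
$\mathbb{R}^4$) or a finite quotient of $\mathbb{S}^2\times\mathbb{R}^2$ or
$\mathbb{S}^3\times\mathbb{R}$.
\end{theorem}

To describe the proof of Theorem \ref{thm-main}, normalize $\lambda=\frac12$ and
$|\nabla f|^2=f$. Where $f>0$, one Ricci eigenvalue is zero, and the product $P$
of the other three satisfies $0\le P\le1$ and
\begin{equation}\label{key-intro}
4\langle\nabla f,\nabla P\rangle+2P=f\big(|\nabla\Ric|^2+12P\big).
\end{equation}
If we drop $|\nabla\Ric|^2$, we get an ordinary differential inequality along
each gradient line of $f$, whose positive solutions are unbounded. So $P=0$, and
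\eqref{key-intro} becomes $\nabla\Ric=0$. The only results we quote are the
standard soliton formulas \eqref{std1}--\eqref{std2} and the de Rham
decomposition theorem.

The closest earlier work is \cite{CZ} itself. The function
$3P=\tr(\Ric^3)-\frac14$ was introduced there. Moreover, \eqref{key-intro} can be
assembled from formulas in the proof of \cite[Lemma 3.1]{CZ}, which are obtained
from the Gauss equations of the level sets of $f$. Cheng and Zhou use those
formulas to eliminate $|\nabla\Ric|^2$ from a computation of
$\Delta_f\tr(\Ric^3)$. They arrive at $\Delta_f(fP)\ge9fP$, integrate by parts
with the help of growth estimates, and finish with the constant rank criterion
of \cite{FR}. Our contribution is the observation that the first order identity
already proves the theorem, one gradient line at a time, together with a
derivation of it that does not involve the geometry of the level sets.

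Several other proofs are known. Ou, Qu and Wu \cite{OQW} apply the maximum
principle to the sum of the two smallest Ricci eigenvalues. G.~Wu and J.-Y.~Wu
\cite{WuWu} combine an integral argument with an estimate for the Weyl tensor.
Wang and G.~Wu \cite{WaWu} bound $|\nabla\Ric|^2$ near infinity in terms of the
same eigenvalue sum and its radial derivative, and integrate over level sets.
Their bound starts from the same three formulas \eqref{bochner},
\eqref{radial}, \eqref{four} as our identity, but it also needs the asymptotic
geometry of $M$, which they obtain from the classification of three-dimensional
$\kappa$-solutions.

More recently, Hor\'acio \cite{Ho} showed in all dimensions that the minimum set
of $f$ is totally geodesic when $S=2\lambda$ or $3\lambda$, and Li, Li, Ou, Qu,
Wu and Zhou \cite{LLOQWZ} showed that this property implies rigidity. These two
preprints together contain Theorem \ref{thm-main} and go well beyond it, by much
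longer arguments. For $S=3\lambda$ in dimension five, \cite{Ho} also uses the
monotonicity of a level set average of a cubic function of the Ricci
eigenvalues, an idea related to ours.

The proof below needs no elliptic inequality for $P$, no integration over $M$ or
its level sets, no curvature or volume estimate, and no information on the
minimum set of $f$ or on the geometry at infinity.

\section{Gradient shrinking Ricci solitons}

\subsection{Notations and basic formulas}

We scale the metric so that $\lambda=\frac12$, and regard $\Ric$ also as an
endomorphism. As in \cite{CZ}, we set
$\Rm(X,Y)=\nabla^2_{Y,X}-\nabla^2_{X,Y}$ and
$R_{ijkl}=\langle\Rm(e_i,e_j)e_k,e_l\rangle$ in an orthonormal basis. Thus
$K_{ij}=R_{ijij}$ is a sectional curvature and $R_{ij}=\sum_kR_{ikjk}$. We write
$\Delta_f=\Delta-\nabla_{\nabla f}$.

Every $n$-dimensional gradient shrinking Ricci soliton satisfies the following
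standard formulas (see \cite{Ha}, \cite{ELM}, \cite{PW2}):
\begin{gather}
\nabla S=2\Ric(\nabla f),\qquad S+|\nabla f|^2-f=\text{constant},\label{std1}\\
\Delta_fR_{ij}=R_{ij}-2\sum_{k,l}R_{ikjl}R_{kl}.\label{std2}
\end{gather}

From now on $S$ is constant. Using \eqref{std1} and the traces of \eqref{std2}
and \eqref{soliton}, and adding a constant to $f$, we have
\begin{equation}\label{csc}
\Ric(\nabla f)=0,\qquad|\nabla f|^2=f,\qquad|\Ric|^2=\frac S2,\qquad
\Delta f=\frac n2-S.
\end{equation}

We need three more formulas, all of them known. At a given point, let $\{e_i\}$
be an orthonormal basis with $\Ric(e_i)=a_ie_i$. First, $|\Ric|^2$ is constant,
so
\[
0=\tfrac12\Delta_f|\Ric|^2=|\nabla\Ric|^2+\langle\Delta_f\Ric,\Ric\rangle .
\]
By \eqref{std2} this reads
\begin{equation}\label{bochner}
|\nabla\Ric|^2=4\sum_{i<j}K_{ij}a_ia_j-\frac S2.
\end{equation}

Second, \eqref{soliton} says that $\nabla_Y\nabla f=\frac12Y-\Ric(Y)$. Hence
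\[
\Rm(\nabla f,Y)\nabla f=(\nabla_{\nabla f}\Ric)(Y)-(\nabla_Y\Ric)(\nabla f).
\]
Differentiating $\Ric(\nabla f)=0$ gives
$(\nabla_Y\Ric)(\nabla f)=-\Ric\big(\frac12Y-\Ric(Y)\big)$. Therefore
\begin{equation}\label{radial}
\Rm(\nabla f,Y)\nabla f=(\nabla_{\nabla f}\Ric)(Y)+\tfrac12\Ric(Y)-\Ric^2(Y).
\end{equation}

Third, when $n=4$, the relations $a_i=\sum_{j\ne i}K_{ij}$ give
\begin{equation}\label{four}
2(K_{12}-K_{34})=a_1+a_2-a_3-a_4,
\end{equation}
and likewise for every permutation of the indices.

\subsection{Gradient lines of the potential function}

Put $U=\{f>0\}=\{\nabla f\ne0\}$. For $p\in U$, let $\gamma$ be the integral
curve of $\nabla f$ with $\gamma(0)=p$. Since $|\nabla f|^2=f$,
\begin{equation}\label{line}
f(\gamma(t))=f(p)e^t,\qquad|\gamma'(t)|=\sqrt{f(p)}\,e^{t/2}.
\end{equation}
The speed is bounded on bounded intervals and $M$ is complete, so $\gamma$ is
defined for all $t\in\mathbb{R}$, and it stays in $U$. Also
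$\nabla_{\nabla f}\nabla f=\frac12\nabla f$, so the unit vector
$\nabla f/|\nabla f|$ is parallel along $\gamma$.

\section{Rigidity of $4$-dimensional gradient shrinking Ricci solitons}

In this section $n=4$ and $S=2\lambda=1$. Let $P$ be the third elementary
symmetric function of the four eigenvalues of $\Ric$. Up to sign it is a
coefficient of the characteristic polynomial of $\Ric$, so it is smooth.

\begin{proposition}\label{prop}
The following statements hold on $U$.
\begin{itemize}
\item[(i)] $0\le P\le1$, and where $P=0$ the eigenvalues of $\Ric$ are
$\frac12,\frac12,0,0$.
\item[(ii)] $4\langle\nabla f,\nabla P\rangle+2P=f\big(|\nabla\Ric|^2+12P\big)$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix $p\in U$ and choose the eigenbasis at $p$ with $e_4=\nabla f/|\nabla f|$. By
\eqref{csc},
\[
a_4=0,\qquad a_1+a_2+a_3=1,\qquad a_1^2+a_2^2+a_3^2=\tfrac12,\qquad P=a_1a_2a_3.
\]

(i) We may assume that $a_3$ is the largest eigenvalue, so $a_3>0$. We have
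\[
2a_1a_2=(1-a_3)^2-\big(\tfrac12-a_3^2\big)=2\big(a_3-\tfrac12\big)^2,
\]
so $P=a_3(a_3-\frac12)^2\ge0$. If $P=0$, then $a_3=\frac12$, $a_1a_2=0$ and
$a_1+a_2=\frac12$. The bound $P\le1$ follows from $|a_i|\le1$.

(ii) Let $\cyc$ denote the sum over the three cyclic permutations of the indices
$1,2,3$, the index $4$ being fixed. Then $2\cyc a_1a_2=1-\frac12=\frac12$. By
\eqref{four}, $K_{12}=K_{34}+\frac12-a_3$, and cyclically. So \eqref{bochner}
becomes
\begin{equation}\label{step1}
|\nabla\Ric|^2=4\cyc\big(K_{34}+\tfrac12-a_3\big)a_1a_2-\tfrac12
=4\cyc K_{34}\,a_1a_2-12P.
\end{equation}

Extend $e_1,\dots,e_4$ by parallel transport along the gradient line $\gamma$
through $p$, and let a prime denote $d/dt$ at $t=0$. Along $\gamma$ we still have
$e_4=\nabla f/|\nabla f|$, so $R_{i4}=0$ and
$P=\det(R_{\alpha\beta})_{1\le\alpha,\beta\le3}$. This matrix is diagonal at
$t=0$, and hence
\[
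\langle\nabla f,\nabla P\rangle=P'=\cyc R_{33}'\,a_1a_2 .
\]
Taking $Y=e_3$ in \eqref{radial} and pairing with $e_3$ gives
$fK_{34}=R_{33}'+a_3(\frac12-a_3)$, and cyclically. Thus
\begin{equation}\label{step2}
f\cyc K_{34}\,a_1a_2=P'+P\cyc\big(\tfrac12-a_3\big)
=\langle\nabla f,\nabla P\rangle+\tfrac12P.
\end{equation}
Multiplying \eqref{step1} by $f$ and inserting \eqref{step2} proves (ii).
\end{proof}

We now read (ii) as an ordinary differential inequality.

\begin{lemma}\label{lem}
The Ricci tensor of $M$ is parallel, with eigenvalues $\frac12,\frac12,0,0$.
\end{lemma}

\begin{proof}
Let $p\in U$, let $\gamma$ be the gradient line through $p$, and put
$u(t)=P(\gamma(t))$. Proposition \ref{prop}(ii) and \eqref{line} give
\[
u'(t)\ge\big(3f(p)e^t-\tfrac12\big)u(t).
\]
Hence $u(t)\exp\big(\frac t2-3f(p)e^t\big)$ is nondecreasing. It tends to $0$ as
$t\to\infty$, because $u$ is bounded. So $P(p)=u(0)\le0$, and Proposition
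\ref{prop}(i) gives $P(p)=0$.

Thus $P$ vanishes on the open set $U$. By Proposition \ref{prop}, $\nabla\Ric=0$
on $U$ and the eigenvalues there are $\frac12,\frac12,0,0$. Finally, $U$ is dense
in $M$, since $\Delta f=1$ prevents $f$ from vanishing on a nonempty open set.
The lemma follows by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
We use de Rham's theorem \cite[Chapter IV, Theorem 6.1]{KN}: if the tangent
bundle of a complete simply connected Riemannian manifold is the orthogonal sum
of two parallel distributions, then the manifold is the Riemannian product of
their leaves through a point.

By Lemma \ref{lem}, this applies to the two eigendistributions of $\Ric$ on the
universal cover $\pi:\widetilde M\to M$. The factors are complete simply
connected surfaces with Gauss curvatures $\frac12$ and $0$. Hence
$\widetilde M=\mathbb{S}^2\times\mathbb{R}^2$, with a sphere of radius $\sqrt2$.

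It remains to see that the covering is finite. Let $y$ be the coordinate on
$\mathbb{R}^2$. By \eqref{soliton}, $f\circ\pi-\frac14|y|^2$ has parallel
gradient. The sphere has no nonzero parallel vector field, so this function is an
affine function of $y$. Consequently the level sets of $f\circ\pi$ are compact.
Each fiber of $\pi$ is a closed discrete subset of such a level set, and is
therefore finite.
\end{proof}

\begin{remark}
Up to the end of Lemma \ref{lem}, completeness is used only to continue gradient
lines. Suppose that \eqref{soliton} holds with $\lambda>0$ and $S=2\lambda$ on a
possibly incomplete $4$-manifold. The same argument shows that $\nabla\Ric=0$ on
any open set from which the gradient lines of $f$ exist for all positive time.
\end{remark}

\section{Appendix}

We treat here the other values of $S$. These cases are due to \cite{PW1} and
\cite{FR}, and they are not used in the proof of Theorem \ref{thm-main}.

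\begin{proof}[Proof of Theorem \ref{thm-class}]
The listed manifolds have constant scalar curvature. Conversely, let $S$ be
constant, with the normalizations of Section 2. The function $f$ has a zero $q$.
Indeed, if $f(p)>0$, then by \eqref{line} the curve $\gamma|_{(-\infty,0]}$ has
finite length, so it converges as $t\to-\infty$, and $f$ vanishes at the limit.
At $q$ we have $\nabla f=0$, so \eqref{radial} gives $\Ric^2=\frac12\Ric$. Thus
$\Ric$ has at $q$ the eigenvalue $\frac12$ with some multiplicity
$k\in\{0,\dots,4\}$, its other eigenvalues are $0$, and $S=k/2$.

If $k=0$, then $|\Ric|^2=0$. If $k=4$, then
$|\Ric-\frac12g|^2=\frac S2-S+1=0$. In both cases $M$ is Einstein.

If $k=1$, then \eqref{bochner} gives $|\nabla\Ric|^2=-\frac14$ at $q$, which is
impossible.

If $k=2$, the argument of Section 3 applies. It did not use noncompactness.

If $k=3$, then $\Delta f=\frac12$, so $U$ is dense. At a point of $U$, choose the
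eigenbasis with $e_4=\nabla f/|\nabla f|$. By \eqref{csc},
\[
\sum_{\alpha=1}^3\big(a_\alpha-\tfrac12\big)^2=\tfrac34-\tfrac32+\tfrac34=0.
\]
So $\Ric=\frac12(g-e_4\otimes e_4)$ on $U$, and this tensor is parallel along
gradient lines. For distinct $\alpha,\beta\le3$, \eqref{radial} now gives
$K_{\alpha4}=0$, and then \eqref{four} gives $K_{\alpha\beta}=\frac14$. By
\eqref{bochner}, $|\nabla\Ric|^2=\frac34-\frac34=0$ on $U$, and hence on $M$. A
three-dimensional Einstein manifold has constant curvature, so de Rham's theorem
gives $\widetilde M=\mathbb{S}^3\times\mathbb{R}$. The covering is finite for the
same reason as in the proof of Theorem \ref{thm-main}.
\end{proof}

\end{document}
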